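\documentclass{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbf D}
\newcommand{\Dqc}{\mathbf D_{\mathsf{qc}}}
\newcommand{\R}{\mathbf R}
\newcommand{\Ll}{\mathbf L}
\newcommand{\Rf}{\R f_*}
\newcommand{\Lf}{\Ll f^*}
\newcommand{\SO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Quasi-perfection by way of products]{Quasi-perfection and boundedness of the twisted inverse image, by way of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipman and Neeman proved that for a map $f$ of quasi-compact quasi-separated schemes, the right adjoint $f^\times$ of $\mathbf Rf_*$ respects direct sums iff $f$ is quasi-proper and has finite tor-dimension, iff $f$ is quasi-proper and $f^\times$ is bounded. We give a short proof of this theorem and of its companion for perfect maps. The proof neither approximates pseudo-coherent complexes globally by perfect ones, nor extends perfect complexes from open subsets. Instead, pseudo-coherence and boundedness are each expressed by the invertibility of a canonical map into a product, and in that form they are compatible with direct images.
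\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Lipman and Neeman's article \cite{LN}.

All schemes are taken to be quasi-compact and quasi-separated, and a \emph{map} $f\colon X\to Y$ is a morphism of such schemes. We write $\Dqc(X)$ for the derived category of $\SO_X$-complexes with quasi-coherent homology, and $\otimes$ for the derived tensor product. The superscripts $-$, $+$, $\le d$, $\ge d$ impose the usual bounds on homology. The functor $\Rf\colon\Dqc(X)\to\Dqc(Y)$ has a triangulated right adjoint $f^\times$, by Brown representability \cite{N1} and the compact generation theorem of Bondal and Van den Bergh \cite{BB}.

A triangulated functor is \emph{bounded above} if it sends $\Dqc^{\le0}$ into some $\Dqc^{\le d}$, \emph{bounded below} if it sends $\Dqc^{\ge0}$ into some $\Dqc^{\ge d}$, and \emph{bounded} if it does both. The map $f$ has \emph{finite tor-dimension} if the flat dimension of $\SO_{X,x}$ over $\SO_{Y,f(x)}$ is bounded independently of $x\in X$.

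\begin{dfn}
A map $f$ is \emph{quasi-perfect} when $f^\times$ commutes with small direct sums, and \emph{quasi-proper} when $\Rf$ preserves pseudo-coherence of complexes. It is \emph{perfect} when it is a pseudo-coherent map \cite[III, 1.2]{I} of finite tor-dimension.
\end{dfn}

\begin{thm}[{\cite[Thm.\,1.2]{LN}}]\label{main}
These conditions on a map $f\colon X\to Y$ are equivalent:
\begin{enumerate}
\item[(i)] $f$ is quasi-perfect \textup{(}resp.\ perfect\textup{)};
\item[(ii)] $f$ is quasi-proper \textup{(}resp.\ pseudo-coherent\textup{)}, of finite tor-dimension;
\item[(iii)] $f$ is quasi-proper \textup{(}resp.\ pseudo-coherent\textup{)}, with $f^\times$ bounded.
\end{enumerate}
\end{thm}

We prove this by translating properties of $f$ into properties of complexes on~$Y$. Say that $Q\in\Dqc(Y)$ has \emph{finite projective dimension} (resp.\ \emph{finite tor-dimension}) if on each affine open $\Spec A\subset Y$ it is represented by a bounded complex of projective (resp.\ flat) $A$-modules.

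\begin{thm}\label{dict}
Let $f\colon X\to Y$ be a map, and let $P$ range over the perfect complexes on $X$.
\begin{enumerate}
\item[(a)] $f$ is quasi-perfect $\iff$ every $\Rf P$ is perfect.
\item[(b)] $f$ has finite tor-dimension $\iff$ every $\Rf P$ has finite tor-dimension.
\item[(c)] $f^\times$ is bounded $\iff$ every $\Rf P$ has finite projective dimension.
\item[(d)] $f$ is quasi-proper $\iff$ every $\Rf P$ is pseudo-coherent.
\end{enumerate}
\end{thm}

Part (a) is proved in \S2, parts (b) and (c) in \S3, and part (d) in \S4.

\begin{proof}[Proof of Theorem~\ref{main}]
(i)${}\Rightarrow{}$(iii). A perfect complex is pseudo-coherent and has finite projective dimension, so for quasi-perfect $f$ we can apply (a), (c) and (d). The case of perfect $f$ is Corollary~\ref{perfect}.

(iii)${}\Rightarrow{}$(ii). Projective modules are flat. So by (c) and (b), any map with $f^\times$ bounded has finite tor-dimension.

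(ii)${}\Rightarrow{}$(i). A pseudo-coherent complex of finite tor-dimension is perfect, so for quasi-proper $f$ we can apply (d), (b) and (a). For pseudo-coherent $f$ there is nothing to prove.
\end{proof}

Most of the assertions in Theorem~\ref{dict} are known. Part (a) is a case of \cite[Thm.\,5.1]{N1}. Part (b), for separated maps, is in \cite{N4}. The implication $\Leftarrow$ in (c) is implicit in \cite[Cor.\,4.3.1]{LN}, and (d) is \cite[Cor.\,4.3.2]{LN}. What changes here is the treatment of the two difficult steps in \cite{LN}.

The first of these is the global approximation of pseudo-coherent complexes by perfect ones (\cite[Thm.\,4.1]{LN}, see also \cite[Tag 08EL]{SP}), from which (d) is deduced there. Rossanigo \cite{Ro} has an abstract form of (d), in a framework of stable $\infty$-categories whose $t$-structures are assumed to be generated by compact objects. We need neither approximation nor any such property of the $t$-structure. Over a ring $A$, a bounded-above complex $M$ is pseudo-coherent iff $M\otimes A^I\to M^I$ is an isomorphism for every set $I$; for modules this goes back to Bieri--Eckmann \cite{BE} and Brown \cite{Br}. The easy half of this criterion globalizes by Mayer--Vietoris (Theorem~\ref{powers}), and then (d) follows from the projection formula. Products were used systematically in duality theory by Neeman \cite{N3}, and our argument is related to the fact that $f$ is quasi-perfect iff $\Lf$ respects all products \cite[Thm.\,1.7]{BDS}.

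The second difficult step is that perfect complexes detect boundedness (\cite[Thm.\,4.2]{LN}, see also \cite[Tags 0GEN, 0GEQ]{SP}). Alonso, Jerem\'ias and Sancho \cite[\S1]{AJS} gave a direct proof of the two-sided version, by induction on the size of an affine cover. It uses direct limits of Koszul complexes, and the Thomason--Neeman theorem on extending perfect complexes. We follow their induction but dispense with both ingredients (Theorem~\ref{detect}). One Koszul complex is enough. And the hypothesis amounts to saying that a sum of shifts of the complex equals their product, a condition which passes from $\R j_*G$ to $G$ for any open immersion~$j$. (Comparing a sum of shifts with their product is a familiar device over rings, see e.g.\ \cite{Ri}.)

Thus compact generation, which already underlies the construction of $f^\times$, is the only existence theorem for perfect complexes that we quote. No result of \cite{LN} is used.

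\section{Quasi-perfect maps}

We begin by listing the standard facts on which the proof depends.

A complex $E$ is \emph{perfect} if it is locally isomorphic, in the derived category, to a bounded complex of finite free modules. It is \emph{pseudo-coherent} if for each $m$ it locally receives a morphism from a perfect complex whose cone has no homology in degrees $\ge m$. Pseudo-coherent complexes on $X$ lie in $\Dqc^-(X)$. A complex is perfect iff it is pseudo-coherent and has finite tor-dimension \cite[I, 5.8]{I}.

\smallskip
(A) The functor $\Rf\colon\Dqc(X)\to\Dqc(Y)$ is right adjoint to $\Lf$, is bounded, respects direct sums, and commutes with restriction to open subsets of $Y$. There is a functorial \emph{projection isomorphism}
\[
\Rf E\otimes F\cong\Rf(E\otimes\Lf F)\qquad\bigl(E\in\Dqc(X),\ F\in\Dqc(Y)\bigr).
\]
See \cite[(3.9.2), (3.9.3.3), (3.9.4)]{Lp}. For an open immersion $j$ one has $j^*\R j_*\cong\mathrm{id}$.

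\smallskip
(B) The category $\Dqc(X)$ is compactly generated, and its compact objects are the perfect complexes \cite[Thm.\,3.1.1]{BB}. Thus $P$ is perfect iff $\Hom(P,-)$ respects direct sums, and a morphism $\varphi$ is invertible iff $\Hom(P,\varphi)$ is bijective for all perfect~$P$.

It follows that $\Dqc(X)$ has small products \cite[Prop.\,8.4.6]{N2}. \emph{All products of complexes are taken in $\Dqc$.} Restriction to an open subset need not respect them; but $\Rf$ does, being a right adjoint.

The dual $P^\vee$ of a perfect complex $P$ is perfect, and $P^\vee\otimes-$ is both left and right adjoint to $P\otimes-$. In particular $\RHom(P,-)\cong\R\Gamma(X,P^\vee\otimes-)$, a bounded functor by (A).

\smallskip
(C) For $X=\Spec A$ we identify $\Dqc(X)$ with $\D(A)$ by means of the equivalence $\R\Gamma$, which is compatible with homology and with $\otimes$. Perfect complexes correspond to bounded complexes of finite projective modules, and pseudo-coherent ones to bounded-above complexes of finite free modules \cite[Tags 06Z0, 08EB, 08E7]{SP}. Products in $\D(A)$ are computed termwise.

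\smallskip
(D) Suppose that $f$ is perfect and sends the open $\Spec B\subset X$ into the open $\Spec A\subset Y$. Then $B$ is a quotient of a polynomial ring $C=A[T_1,\dots,T_n]$, and is perfect as a $C$-complex \cite[III, 4.4]{I}.

\smallskip
We also use the following form of the usual Mayer--Vietoris induction. Triangulated subcategories are understood to be strictly full.

\begin{lem}\label{MV}
Let $E\in\Dqc(X)$. If a triangulated subcategory $\mathcal T\subset\Dqc(X)$ contains $\R j_*j^*E$ for every inclusion $j\colon U\hookrightarrow X$ of an affine open, then $E\in\mathcal T$.
\end{lem}

\begin{proof}
For a quasi-compact open $j\colon W\hookrightarrow X$ set $E_W:=\R j_*j^*E$. If $W$ is a union of $n>1$ affine opens, write $W=U\cup W'$ with $U$ affine and $W'$ a union of $n-1$ affine opens. There is a triangle
\[
E_W\to E_U\oplus E_{W'}\to E_{U\cap W'}\to E_W[1].
\]
When $W$ is separated, $U\cap W'$ is a union of $n-1$ affine opens, so induction on $n$ gives $E_W\in\mathcal T$. For arbitrary $W$, the open $U\cap W'$ is quasi-compact and separated, so a second induction gives $E_W\in\mathcal T$. Take $W=X$.
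\end{proof}

\begin{proof}[Proof of Theorem~\ref{dict}\textup{(a)}]
For perfect $P$, the functor $\Hom(P,-)$ turns the natural morphism $\bigoplus f^\times F_\alpha\to f^\times(\bigoplus F_\alpha)$ into the natural homomorphism
\[
\textstyle\bigoplus\Hom(\Rf P,F_\alpha)\to\Hom(\Rf P,\bigoplus F_\alpha).
\]
The assertion now results from (B), applied on $X$ and on $Y$.
\end{proof}

\section{Boundedness of $\Lf$ and of $f^\times$}

This section rests on the following criterion, whose proof is in \S5.

\begin{thm}\label{detect}
Let $N\subset\Z$ be one of the sets $\{n\ge0\}$, $\{n\le0\}$. For $E\in\Dqc(X)$ these conditions are equivalent:
\begin{enumerate}
\item[(i)] $H^n(E)=0$ for all but finitely many $n\in N$.
\item[(ii)] For each perfect $P$, $\Hom(P,E[n])=0$ for all but finitely many $n\in N$.
\item[(iii)] The natural morphism $\sigma_E\colon\bigoplus_{n\in N}E[n]\to\prod_{n\in N}E[n]$ is invertible.
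\end{enumerate}
\end{thm}

Two elementary lemmas are needed to apply it. The first spares us from keeping track of bounds.

\begin{lem}\label{uniform}
A triangulated functor $\Phi\colon\Dqc(Y)\to\Dqc(X)$ which preserves $\Dqc^-$ \textup{(}resp.\ $\Dqc^+$\textup{)} is bounded above \textup{(}resp.\ below\textup{)}.
\end{lem}

\begin{proof}
If $\Phi$ is not bounded above, choose for each $n\ge0$ an $F_n\in\Dqc^{\le0}$ with $\Phi F_n\notin\Dqc^{\le n}$. Then $F:=\bigoplus F_n$ lies in $\Dqc^{\le0}$, while $\Phi F$ has every $\Phi F_n$ as a direct summand and so is not in $\Dqc^-$. The other case is symmetric.
\end{proof}

\begin{lem}\label{dims}
Let $Q\in\Dqc(Y)$ have bounded homology.
\begin{enumerate}
\item[(i)] $Q$ has finite tor-dimension iff $Q\otimes-$ preserves $\Dqc^+(Y)$.
\item[(ii)] $Q$ has finite projective dimension iff $\RHom(Q,-)$ sends $\Dqc^-(Y)$ into $\D^-(\Z)$.
\end{enumerate}
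\end{lem}

\begin{proof}
First let $Y=\Spec A$. The conditions on the two functors are clearly necessary. Conversely, by Lemma~\ref{uniform} they yield a $d$ such that $\Tor_n^A(Q,M)$, resp.\ $\Ext^n_A(Q,M)$, vanishes for all $A$-modules $M$ and all $n>d$. Truncating a bounded-above projective resolution of $Q$ far enough to the left then gives a bounded flat, resp.\ projective, resolution.

It remains to see that each functorial condition holds for $Q$ iff it holds for $i^*Q$ for every affine open $i\colon V\hookrightarrow Y$. For $G\in\Dqc(V)$ we have
\[
i^*Q\otimes G\cong i^*(Q\otimes\R i_*G),\qquad \RHom(i^*Q,G)\cong\RHom(Q,\R i_*G).
\]
As $\R i_*$ is bounded, both conditions pass from $Q$ to $i^*Q$. The converse in (i) holds because $Y$ has a finite affine cover. For the converse in (ii), let $F\in\Dqc^-(Y)$. The second isomorphism gives $\RHom(Q,\R i_*i^*F)\in\D^-(\Z)$ for every $i$, and hence $\RHom(Q,F)\in\D^-(\Z)$ by Lemma~\ref{MV}.
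\end{proof}

By (A), Lemma~\ref{dims} applies to $Q=\Rf P$ whenever $P$ is perfect.

\begin{proof}[Proof of Theorem~\ref{dict}\textup{(b)}]
Every $\SO_{Y,y}$-module is the stalk at $y$ of a quasi-coherent sheaf, namely its direct image under $\Spec\SO_{Y,y}\to Y$. So one sees on stalks that $f$ has finite tor-dimension iff $\Lf\colon\Dqc(Y)\to\Dqc(X)$ is bounded below. By Lemma~\ref{uniform}, this means that $\Lf$ preserves $\Dqc^+$.

Let $F\in\Dqc^+(Y)$ and let $P$ be perfect. If $\Lf$ preserves $\Dqc^+$, then $\Rf P\otimes F\cong\Rf(P\otimes\Lf F)$ lies in $\Dqc^+(Y)$, so $\Rf P$ has finite tor-dimension by Lemma~\ref{dims}(i). Conversely, if every $\Rf(P^\vee)$ has finite tor-dimension, then
\[
\RHom(P,\Lf F)\cong\R\Gamma\bigl(Y,\Rf(P^\vee)\otimes F\bigr)\in\D^+(\Z)
\]
for every $P$, so $\Lf F\in\Dqc^+(X)$ by Theorem~\ref{detect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dict}\textup{(c)}]
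Apply Theorem~\ref{detect} to $E=f^\times F$, using
\[
\Hom(P,f^\times F[n])\cong\Hom(\Rf P,F[n]).
\]
If $F\in\Dqc^+(Y)$, the right side vanishes for $n\ll0$, since $\Rf P$ has bounded homology. So $f^\times$ always preserves $\Dqc^+$. Likewise, in view of Lemma~\ref{dims}(ii), $f^\times$ preserves $\Dqc^-$ iff every $\Rf P$ has finite projective dimension. Lemma~\ref{uniform} completes the proof.
\end{proof}

\begin{cor}\label{perfect}
If $f$ is perfect then $f^\times$ is bounded.
\end{cor}

\begin{proof}
(Compare \cite[Lemma 3.3]{LN}.) By Theorem~\ref{dict}(c), it is enough to show that when $Y=\Spec A$ and $P$ is perfect, $\R\Gamma(X,P)$ is represented by a bounded complex of projective $A$-modules. The objects of $\D(A)$ so represented form a triangulated subcategory, so by Lemma~\ref{MV} we may take $X=\Spec B$. With $C$ as in (D), $B$ is perfect over $C$, and hence so is the perfect $B$-complex $P$. This suffices, because projective $C$-modules are projective over $A$.
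\end{proof}

\section{Quasi-properness and products}

For a set $I$, let $G^I$ be the product of copies of $G$ indexed by $I$. For a functor $\Phi$ between categories of the form $\Dqc$, let
\[
\mu(\Phi,G)\colon\Phi(G^I)\to(\Phi G)^I
\]
be the morphism whose components are the images under $\Phi$ of the projections $G^I\to G$. Say that $\Phi$ \emph{respects powers of $G$} if $\mu(\Phi,G)$ is invertible for every $I$. This depends only on the isomorphism classes of $\Phi$ and $G$. For composable functors, a comparison of components gives
\begin{equation}\label{chain}
\mu(\Psi\Phi,G)=\mu(\Psi,\Phi G)\circ\Psi\bigl(\mu(\Phi,G)\bigr).
\end{equation}

\begin{thm}\label{powers}
Let $E\in\Dqc^-(X)$. If $E$ is pseudo-coherent then $E\otimes-$ respects powers of $\SO_X$. When $X$ is affine, the converse holds too.
\end{thm}

This also is proved in \S5.

\begin{proof}[Proof of Theorem~\ref{dict}\textup{(d)}]
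The implication $\Rightarrow$ is trivial. So assume that $\Rf P$ is pseudo-coherent for all perfect $P$. Fix an affine open $V\subset Y$, put $W:=f^{-1}V$, and let $j\colon W\hookrightarrow X$ and $g\colon W\to V$ be the induced maps.

We claim that \emph{$\Ll g^*$ respects powers of $\SO_V$.} For $P$ perfect on $X$, consider
\[
\Psi_P:=\R g_*(j^*P\otimes-)\colon\Dqc(W)\to\Dqc(V).
\]
It is a composite of right adjoints, so it respects products. By the projection isomorphism, $\Psi_P\Ll g^*\cong(\Rf P)|_V\otimes-$, and this functor respects powers of $\SO_V$ by Theorem~\ref{powers}. Hence, by \eqref{chain}, every $\Psi_P$ annihilates the cone $G$ of $\mu(\Ll g^*,\SO_V)$. Therefore
\[
\Hom(P^\vee,\R j_*G)\cong H^0\R\Gamma(V,\Psi_PG)=0
\]
for all perfect $P$. By (B), $\R j_*G=0$. So $G=0$, as claimed.

Now let $E$ be pseudo-coherent on $X$. The projection isomorphism reads
\[
(\Rf E)|_V\otimes-\ \cong\ \R g_*\circ(j^*E\otimes-)\circ\Ll g^*.
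\]
On the right, $\Ll g^*$ respects powers of $\SO_V$; the middle functor respects powers of $\Ll g^*\SO_V=\SO_W$, by Theorem~\ref{powers}; and $\R g_*$ respects all products. By \eqref{chain}, the composite respects powers of $\SO_V$. Since $(\Rf E)|_V\in\Dqc^-(V)$ and $V$ is affine, Theorem~\ref{powers} shows that $(\Rf E)|_V$ is pseudo-coherent. As $V$ was arbitrary, $\Rf E$ is pseudo-coherent.
\end{proof}

\section{Proofs of Theorems~\ref{detect} and~\ref{powers}}

The two proofs are independent, and use none of the results of \S\S3--4 other than formula \eqref{chain}.

\begin{proof}[Proof of Theorem~\ref{detect}]
Condition (i) implies (ii) because $\RHom(P,-)$ is bounded. For perfect $P$, the homomorphism $\Hom(P,\sigma_E)$ is the inclusion
\[
\bigoplus_{n\in N}\Hom(P,E[n])\hookrightarrow\prod_{n\in N}\Hom(P,E[n]),
\]
so (ii) and (iii) are equivalent by (B).

We prove (ii)${}\Rightarrow{}$(i) by induction on the number of affine opens needed to cover~$X$, starting from $X=\emptyset$. Write $X=U\cup V$, where $U=\Spec R$ and the open $j\colon V\hookrightarrow X$ is a union of fewer affine opens. Let $E$ satisfy (ii), and form the triangle
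\begin{equation}\label{tri}
E'\to E\to\R j_*j^*E\to E'[1].
\end{equation}
It suffices to show that $E'$ and $\R j_*j^*E$ satisfy (i).

\smallskip
\emph{The complex $E'$.} Write $U\cap V=\bigcup_{i=1}^r\Spec R[1/t_i]$ with $t_i\in R$. Let $K_i$ be the Koszul complex on $t_1,\dots,t_i$, placed in degrees $[-i,0]$, with $K_0=R$. Let $K$ be the extension by zero of the sheafification of $K_r$ from $U$ to $X$. It is perfect on $U$ and exact on $V$, hence perfect on $X$. Put $M:=E'|_U\in\D(R)$ and $M_i:=\Hom_R^\bullet(K_i,M)$. Since $j^*K=0$, and since extension by zero is left adjoint to restriction,
\[
\Hom(K,E[n])\cong\Hom(K,E'[n])\cong H^n(M_r).
\]
Thus $H^n(M_r)=0$ for all but finitely many $n\in N$.

For $1\le i\le r$ there is an exact sequence
\[
H^n(M_i)\to H^n(M_{i-1})\xrightarrow{\ t_i\ }H^n(M_{i-1}).
\]
As $j^*E'=0$, the complex $M$ becomes exact when $t_i$ is inverted, and hence so does $M_{i-1}$. So each element of $H^n(M_{i-1})$ is killed by a power of $t_i$. If $H^n(M_i)=0$ then $t_i$ also acts injectively on $H^n(M_{i-1})$, which must therefore vanish. Descending from $i=r$ to $i=1$, we find that $H^n(M)=0$ for all but finitely many $n\in N$. Since $E'$ is exact on $V$, it satisfies (i).

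\smallskip
\emph{The complex $\R j_*j^*E$.} Now both $E'$ and $E$ satisfy (ii). By \eqref{tri}, so does $\R j_*j^*E$, which therefore satisfies (iii). The functor $\R j_*$ respects sums and products, so this says that $\R j_*(\sigma_{j^*E})$ is invertible. Because $j^*\R j_*\cong\mathrm{id}$, the morphism $\sigma_{j^*E}$ is invertible. Thus $j^*E$ satisfies (iii), hence (ii), and by the inductive hypothesis (i). As $\R j_*$ is bounded, $\R j_*j^*E$ satisfies (i) as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
A product of triangles is a triangle \cite[Prop.\,1.2.1]{N2}. So when either of $E$, $G$ is fixed, the condition that $E\otimes-$ respects powers of $G$ defines a triangulated subcategory in the other variable.

Suppose first that $X=\Spec A$. If $E$ is a bounded-above complex of finite free modules, then $E\otimes_AA^I\to E^I$ is an isomorphism of complexes. This proves the first assertion in the affine case.

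For the converse, suppose that $E\in\D^{\le n}(A)$ and that $E\otimes-$ respects powers of~$A$. Put $H:=H^n(E)$. Taking homology in degree $n$, we see that the map of modules $H\otimes_AA^I\to H^I$ (ordinary tensor product) is bijective. For $I=H$, the element $(h)_{h\in H}$ is then the image of a finite sum $\sum_{k=1}^s h_k\otimes a_k$, so $h_1,\dots,h_s$ generate~$H$. They define a morphism $A^s[-n]\to E$ whose cone $E_1$ lies in $\D^{\le n-1}(A)$; and $E_1\otimes-$ again respects powers of $A$. Repeating, we obtain $E\to E_1\to E_2\to\cdots$ with $E_k\in\D^{\le n-k}(A)$. By the octahedral axiom there are triangles $P_k\to E\to E_k\to P_k[1]$ with $P_k$ perfect. So $E$ is pseudo-coherent.

Finally, let $E$ be pseudo-coherent on an arbitrary $X$. For an affine open $j\colon U\hookrightarrow X$, the projection isomorphism gives
\[
(E\otimes-)\circ\R j_*\cong\R j_*\circ(j^*E\otimes-).
\]
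Since $\R j_*$ respects products, the affine case and \eqref{chain} show that the right side respects powers of $\SO_U$. Applying \eqref{chain} to the left side, we conclude that $E\otimes-$ respects powers of $\R j_*\SO_U$. By Lemma~\ref{MV}, it respects powers of $\SO_X$.
\end{proof}

\end{document}
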